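\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\SC}{\mathrm{SC}}
\newcommand{\SCsum}{\SC^{\mathrm{sum}}}
\newcommand{\SCmax}{\SC^{\mathrm{max}}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\M}{\mathcal{M}}

\title{\bf Short Proofs for Distributed Agent-Constrained\\ Truthful Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents on the real line are divided into groups. Every group nominates the position of one member, and $k$ of the nominated positions receive a facility. An agent pays either her total distance to the facilities (sum-variant) or her largest distance to them (max-variant). Deligkas, Kanellopoulos and Voudouris proved that, for $k=2$, the best approximation ratio of a deterministic strategyproof mechanism is $1+\sqrt2$ in the sum-variant and $9/2$ in the max-variant. We give a short, self-contained proof of this theorem. Both upper bounds follow from one observation about cuts of the line. The lower bound of $1+\sqrt2$ uses one pair of instances in place of an infinite recurrence, and the lower bound of $9/2$ follows from a majority property. The same observation about cuts also closes the gaps for $k\ge3$, where the best ratios are exactly $3-2/k$ and $2k$.
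\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that you chair the council of a long, narrow valley and must find sites for a clinic and a library. You cannot interview every resident, so each neighborhood association sends you the address of one of its members. Two worries keep you awake. An address does not tell you whether the whole association stands behind it or only a part. Moreover, a resident may lie about where she lives if this brings the library closer. How much extra travel must the valley accept because of these two obstacles?

This is the {\em distributed agent-constrained facility location problem} of \citet{DKV26}. Their main result settles it for two facilities; the terms are defined in Section~\ref{sec:model}.

\begin{theorem}[\citealp{DKV26}]\label{thm:main}
For $k=2$ facilities, the best approximation ratio of a deterministic strategyproof mechanism is $1+\sqrt2$ in the sum-variant and $9/2$ in the max-variant. In the sum-variant, the lower bound also holds for algorithms that are not strategyproof.
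\end{theorem}

\subsection{Our Contribution}
We give a simpler proof of Theorem~\ref{thm:main}, for any number of groups of arbitrary sizes. The proof occupies Sections~\ref{sec:class} and~\ref{sec:two} and relies on no earlier result. We keep the mechanisms of \citet{DKV26} and replace their three main arguments.

\begin{itemize}
\item {\bf The upper bounds.} The original analysis reduces to groups of equal size, divides the agents into three sets, and distinguishes three positions of the median agent. We instead cut the line at an arbitrary point and observe that a side containing a facility must also contain many agents. Integrating over the cut gives the bounds for both variants.

\item {\bf The lower bound of $1+\sqrt2$.} The original proof alternates between constraints on the two phases of the algorithm and passes to the limit of the resulting nonlinear recurrence. We go directly to a group whose representative changes when one agent moves. This gives two instances that look the same in the second phase, and every output is bad for one of them.

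\item {\bf The lower bound of $9/2$.} The original proof uses an inductive lemma on how representatives behave when agents move, followed by three cases with several deviations each. We first show, without using incentives, that a ratio below $9/2$ forces both facilities to follow the majority of three representatives. Strategyproofness is then needed for just one sequence of three moves.
\end{itemize}

Sections~\ref{sec:unrestricted} and~\ref{sec:many} are not needed for Theorem~\ref{thm:main}. They use cuts to recover the other approximation bounds of \citet{DKV26}, and to close the two gaps left open there for $k\ge3$; see Table~\ref{tab:overview}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
 & $k=2$ (new proofs) & $k\ge3$ (previously known) & $k\ge3$ (this paper)\\ \hline
Sum-variant & $1+\sqrt2$ & $[3-2/k,\ 3+2/k]$ & $3-2/k$\\ \hline
Max-variant & $9/2$ & $[2k,\ 2(k+1)]$ & $2k$\\ \hline
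\end{tabular}
\caption{Best approximation ratios of deterministic strategyproof mechanisms. The values for $k=2$ and the intervals are due to \citet{DKV26}.}
\label{tab:overview}
\end{table}

\subsection{Related Work}
The closest work is that of \citet{DKV26}, which contains the only earlier proof of Theorem~\ref{thm:main} that we are aware of. We take from it the model, all the algorithms for $k=2$ together with their parameters, and the lower-bound instance of Section~\ref{sec:many}. The two-point instances in Section~\ref{sec:two} are also of the kinds used there; what changes is how they are selected and combined. Our mechanisms for $k\ge3$ have the same form as theirs, with different parameters.

Strategyproof rules based on order statistics go back at least to \citet{Moulin80}, and \citet{PT13} initiated the study of approximation in truthful facility location. The distributed problem with one facility was studied by \citet{FV21} and by \citet{FKVZ23}, who show that an order statistic of order statistics is strategyproof. \citet{DLV25} treat the centralized problem with facilities restricted to reported positions. Recent work on models with fixed candidate locations includes that of \citet{XLFV26} in a distributed setting and that of \citet{GA26} in a centralized one. The ratio $3-2/k$ also appears in the latter, for a different problem in which the agents' cost types are private.

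Two of our tools are standard. The first is the representation of the line metric as a combination of cuts \citep{DL97}, which also underlies the formula of \citet{Vallender74} for the Wasserstein distance on the line; \citet{AZ24} use Wasserstein distances in a Bayesian analysis of percentile mechanisms. The second is moving co-located agents one at a time, which is the usual argument for partial group strategyproofness \citep{LSWZ10}.

\section{The Model}\label{sec:model}
There are $k\ge2$ facilities and a finite set of agents, divided into $m\ge k$ nonempty groups. Agent $i$ has a private position $x_i\in\mathbb R$, and group $g$ has $n_g$ members. A {\em solution} $\by=(y_1,\dots,y_k)$ lists the positions of $k$ distinct agents; these positions may coincide. An {\em algorithm}, or {\em mechanism}, is deterministic and has two phases.
\begin{itemize}
\item Phase 1: From the multiset of positions reported in a group, it selects one as the {\em representative} of the group. The same rule is applied to all groups.
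\item Phase 2: From the list of the $m$ representatives, and without seeing the other reports, it selects $k$ entries as the solution $\bw$.
\end{itemize}
Both rules may depend on $k$, $m$ and the group sizes. The restrictions on what each phase sees are those used in the lower bounds of \citet{DKV26}.

The cost of agent $i$ is $\sum_j|x_i-y_j|$ in the {\em sum-variant} and $\max_j|x_i-y_j|$ in the {\em max-variant}. Each member of group $g$ has {\em weight} $1/(mn_g)$, so that the total weight is $1$. The weight of a subset of the line is the total weight of the agents in it. The {\em social cost} is the weighted sum of the agents' costs, denoted by $\SCsum(\by)$ or $\SCmax(\by)$ according to the variant.

The {\em approximation ratio} of an algorithm is the least $\rho$ such that, in every instance, the social cost of its output is at most $\rho$ times that of any solution. A mechanism is {\em strategyproof} if no agent can lower her cost by misreporting her position, whatever the others report. We write $[k]=\{1,\dots,k\}$.

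\section{A Class of Strategyproof Mechanisms}\label{sec:class}
Fix $\theta\in(0,1)$ and integer {\em ranks} $1\le a_1<\dots<a_k\le m$. Mechanism $\M(\theta;a_1,\dots,a_k)$ represents each group $g$ by its $\lceil\theta n_g\rceil$-th smallest report, and places facility $j$ at the $a_j$-th smallest representative, which we denote by $w_j$. Since $m$ is public, the parameters may depend on it.

\begin{theorem}\label{thm:sp}
Mechanism $\M(\theta;a_1,\dots,a_k)$ is strategyproof in both variants.
\end{theorem}

\begin{proof}
We show that agent $i$ cannot bring any facility closer. Let $w_j$ be the location of facility $j$ when she is truthful. For a half-line $H$ extending to $-\infty$, facility $j$ lies in $H$ exactly when at least $a_j$ groups $g$ have at least $\theta n_g$ reports in $H$. If $x_i<w_j$, this condition fails for $H=(-\infty,w_j)$ even with her report in $H$, so it fails whatever she reports. If $x_i>w_j$, it holds for $H=(-\infty,w_j]$ without her report in $H$, so it holds whatever she reports. If $x_i=w_j$, her distance is already $0$.
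\end{proof}

To bound the approximation ratio, call a point $t\in\mathbb R$ a {\em cut} if no agent is located there. Of the two sides of $t$, the one of smaller weight is {\em light} (break ties to the left); let $\lambda(t)\le1/2$ be its weight. The distance between two points is the measure of the set of cuts that separate them. A facility on the light side of $t$ is separated from agents of weight $1-\lambda(t)$, and a facility on the other side from agents of weight $\lambda(t)$. So, if a solution $\by$ has $j(t)$ facilities on the light side of $t$, then
\begin{equation}\label{eq:sum}
k\int\lambda(t)\,dt\ \le\ \SCsum(\by)\ =\ \int\Big(k\lambda(t)+j(t)\big(1-2\lambda(t)\big)\Big)\,dt .
\end{equation}
Similarly, let $L(t)\le1$ be the weight of the agents that $t$ separates from at least one facility of $\by$. Then
\begin{equation}\label{eq:max}
\int\lambda(t)\,dt\ \le\ \SCmax(\by)\ \le\ \int L(t)\,dt .
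\end{equation}
The first inequality follows from \eqref{eq:sum} and $\SCmax\ge\SCsum/k$. The second holds because $L(t)$ counts every agent that $t$ separates from her farthest facility. The left-hand sides of \eqref{eq:sum} and \eqref{eq:max} do not depend on $\by$, and are therefore lower bounds on the optimum.

\begin{theorem}\label{thm:general}
For $j\in[k]$, let
\[
\mu_j=\frac1m\min\big\{\theta a_j,\ (1-\theta)(m+1-a_{k+1-j})\big\}.
\]
The approximation ratio of $\M(\theta;a_1,\dots,a_k)$ is at most
\[
\max_{j\in[k]}\left\{1+\frac jk\left(\frac1{\mu_j}-2\right)\right\}\ \text{ in the sum-variant,}
\qquad
\frac1{\mu_1}\ \text{ in the max-variant.}
\]
\end{theorem}

\begin{proof}
Both bounds are at least $1$, since $\mu_1\le1/2$. It suffices to compare, for $\by=\bw$ and each cut $t$, the right integrand with the left one in \eqref{eq:sum} and in \eqref{eq:max}. If $j(t)=0$, the two integrands are equal in both variants. So, let $j=j(t)\ge1$.

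If the light side is the left one, it contains $w_j$, hence at least $a_j$ representatives, and with each of them at least a $\theta$-fraction of its group. If it is the right one, it contains $w_{k+1-j}$, hence at least $m+1-a_{k+1-j}$ representatives, and with each of them at least a $(1-\theta)$-fraction of its group. Either way, $\lambda(t)\ge\mu_j\ge\mu_1$. The theorem follows, because the ratio of the integrands is $1+\frac jk\big(\frac1{\lambda(t)}-2\big)$ in \eqref{eq:sum} and at most $1/\lambda(t)$ in \eqref{eq:max}.
\end{proof}

\section{Tight Strategyproof Bounds for Two Facilities}\label{sec:two}
The four theorems of this section together prove Theorem~\ref{thm:main}. All the mechanisms used for the upper bounds are strategyproof by Theorem~\ref{thm:sp}.

\subsection{Sum-variant}

\begin{theorem}\label{thm:sum-upper}
For $k=2$, some strategyproof mechanism has approximation ratio at most $1+\sqrt2$ in the sum-variant.
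\end{theorem}

\begin{proof}
For $k=2$, the bound of Theorem~\ref{thm:general} is $\max\{\frac1{2\mu_1},\frac1{\mu_2}-1\}$. Let $a=\lceil(\sqrt2-1)m\rceil$. If $m\notin\{3,5\}$, then $\lfloor m/2\rfloor\ge3m/7>(\sqrt2-1)m$, so $a\le m/2$ and we can use $\M(\frac12;a,m+1-a)$. Here
\[
\mu_1=\frac a{2m}\ge\frac{\sqrt2-1}2
\qquad\text{and}\qquad
\mu_2=\frac{m+1-a}{2m}\ge\frac{2-\sqrt2}2,
\]
so both terms of the bound are at most $1+\sqrt2$. For $m=3$, mechanism $\M(\frac13;2,3)$ has $(\mu_1,\mu_2)=(\frac29,\frac13)$ and ratio at most $9/4$. For $m=5$, mechanism $\M(\frac25;3,4)$ has $(\mu_1,\mu_2)=(\frac6{25},\frac8{25})$ and ratio at most $17/8$. Both values are below $1+\sqrt2$.
\end{proof}

For the lower bound, we use the fact that Phase 2 cannot tell a unanimous group from one that barely chose its representative.

\begin{theorem}\label{thm:sum-lower}
For $k=2$, every algorithm has approximation ratio at least $1+\sqrt2$ in the sum-variant.
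\end{theorem}

\begin{proof}
Fix an even $m$ and consider $m$ groups of $m$ agents each. For a multiple $\alpha\in[0,1]$ of $1/m$, let $g_\alpha$ be the group with an $\alpha$-fraction of its agents at $0$ and the rest at $1$. Exchanging the roles of the two points if necessary, assume that $g_{1/2}$ is represented by $1$. Take the largest $\alpha$ for which $g_\alpha$ is represented by $1$. Then $1/2\le\alpha<1$, and $g_{\alpha+1/m}$ is represented by $0$.

Let $c=(\sqrt2-1)/2<1/4$, and let $p$ be $c/\alpha$ rounded up to a multiple of $1/m$. As $m$ is even, $0<p\le1/2$. Consider the following two instances.
\begin{itemize}
\item Instance $I$ has $pm$ copies of $g_{\alpha+1/m}$, followed by $(1-p)m$ groups located entirely at $1$. The weight at $0$ is
\[
u=p\,(\alpha+1/m)\le c+2/m .
\]
\item Instance $J$ has $pm$ groups located entirely at $0$, followed by $(1-p)m$ copies of $g_\alpha$. Since $\alpha\ge1/2>2c$, the weight at $1$ is
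\[
v=(1-p)(1-\alpha)\le\Big(1-\frac c\alpha\Big)(1-\alpha)
=\frac12-c-\Big(\alpha-\frac12\Big)\Big(1-\frac{2c}\alpha\Big)\le\frac12-c .
\]
\end{itemize}
They have the same list of representatives, and hence the same output. If the output is $(1,1)$, then in $J$ it costs $2(1-v)$ while $(0,0)$ costs $2v$, so the ratio is at least $\frac{1+2c}{1-2c}=1+\sqrt2$. Otherwise, in $I$ the output costs either $1$ or $2(1-u)\ge2(1-p)\ge1$ while $(1,1)$ costs $2u$, so the ratio is at least $\frac1{2c+4/m}$. This tends to $\frac1{2c}=1+\sqrt2$ as $m\to\infty$.
\end{proof}

\subsection{Max-variant}

\begin{theorem}\label{thm:max-upper}
For $k=2$, some strategyproof mechanism has approximation ratio at most $9/2$ in the max-variant, and at most $4$ when $m$ is even.
\end{theorem}

\begin{proof}
Use $\M(\theta;a,a+1)$ with $a=\lceil m/2\rceil$ and $\theta=1-a/m\in[\frac13,\frac12]$. Then $\mu_1=\theta(1-\theta)$, which is at least $2/9$ and equals $1/4$ for even $m$. Now apply Theorem~\ref{thm:general}.
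\end{proof}

For the lower bound, we show that a better mechanism would have to follow the majority of the representatives, which makes it manipulable.

\begin{theorem}\label{thm:max-lower}
For $k=2$, every strategyproof mechanism has approximation ratio at least $9/2$ in the max-variant.
\end{theorem}

\begin{proof}
Suppose that the ratio is smaller than $9/2$, and consider three groups of three agents each. We claim that {\em if two groups are represented by $x$ and the remaining one by $y\ne x$, then the output is $(x,x)$.} To see this, look at the representative of the group $\{x,y,y\}$ and take the instance
\begin{align*}
&\{x,y,y\},\ \{x,y,y\},\ \{y,y,y\} &&\text{if this representative is $x$,}\\
&\{x,x,x\},\ \{x,x,x\},\ \{x,y,y\} &&\text{if this representative is $y$,}
\end{align*}
with the groups ordered so as to produce the given list of representatives. In either instance, seven agents are at one point and two are at the other, so the optimum is at most $\frac29|x-y|$. The only possible output other than $(x,x)$ has one facility at $x$ and one at $y$. It costs every agent $|x-y|$, giving a ratio of at least $9/2$. This proves the claim.

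Now place the three groups entirely at $-1$, $0$ and $1$, respectively. Some facility is at $-1$ or at $1$; by symmetry, say at $1$. The farthest facility from $-1$ is thus at distance $2$. Move the three agents at $-1$ to $0$, one at a time. No move can decrease the distance from $-1$ to its farthest facility, since otherwise the moving agent, when truly at $-1$, would gain by reporting $0$. But at the end the representatives are $0,0,1$, so the output is $(0,0)$ and this distance is $1$, a contradiction.
\end{proof}

\section{Unrestricted Algorithms for Two Facilities}\label{sec:unrestricted}
\citet{DKV26} also show that, without strategyproofness, the best ratio for $k=2$ in the max-variant is $4$. The lower bound is Theorem~\ref{thm:k-max-lower} below, and Theorem~\ref{thm:max-upper} covers even $m$. For odd $m$, their algorithm represents each group by its leftmost median, and selects the median entry of the list of representatives together with the closest other entry. Cuts give a short proof of its guarantee as well.

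\begin{theorem}\label{thm:unrestricted}
For $k=2$ and odd $m$, this algorithm has approximation ratio at most $7/2$ in the max-variant.
\end{theorem}

\begin{proof}
About Phase 1 we use only that at least half of each group lies weakly on either side of its representative. By symmetry, we may thus assume that the output is $(w-\delta,w)$, where $w$ is the median representative and $\delta\ge0$. Let $q=\frac{m-1}{4m}\in[\frac16,\frac14)$. Each of $(-\infty,w-\delta]$ and $[w+\delta,\infty)$ contains at least $\frac{m-1}2$ representatives, and so has weight at least $q$. Likewise, each of $(-\infty,w]$ and $[w,\infty)$ has weight at least $\frac{m+1}{4m}=\frac12-q>\frac14$.

A cut $t$ outside $[w-\delta,w+\delta]$ has both facilities on one side, whose weight is at least $1/4$. As $L(t)$ is the weight of the other side, $L(t)\le3\lambda(t)$. Up to finitely many points, the other cuts form pairs $w-s$, $w+s$ with $0<s<\delta$. For such a pair, let $z\in[\frac16,\frac34]$ be the weight to the right of $w+s$. Then $L(w-s)+L(w+s)=1+z$, whereas
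\[
\lambda(w-s)+\lambda(w+s)\ \ge\ q+\min\Big\{z,\frac12-q\Big\}\ \ge\ \min\Big\{\frac16+z,\frac12\Big\}\ \ge\ \frac27(1+z).
\]
Hence $\int L\le\frac72\int\lambda$, and \eqref{eq:max} completes the proof.
\end{proof}

\section{Mechanisms for $k\ge3$ Facilities}\label{sec:many}
We finally choose parameters for which Theorem~\ref{thm:general} matches the lower bounds of \citet{DKV26}. Their short lower-bound arguments are included for completeness.

\subsection{Sum-variant}

\begin{theorem}\label{thm:k-sum-upper}
For $k\ge3$, some strategyproof mechanism has approximation ratio at most $3-2/k$ in the sum-variant.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:sp} and~\ref{thm:general}, it suffices to find parameters such that
\begin{equation}\label{eq:target}
2\mu_j\ge\frac j{k-1+j}\qquad\text{for all }j\in[k].
\end{equation}

\noindent{\bf Case 1: $m\ne k+1$.}
Let $h=\lfloor(m-k)/2\rfloor$, and take $\theta=1/2$ and
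\[
a_1=\lceil m/k\rceil,\qquad a_j=h+j\ \text{ for }1<j<k,\qquad a_k=m+1-a_1 .
\]
Since $m-k\ne1$, we have $m-k\le3h\le kh$. Thus $a_1\le h+1$ and $a_k\ge m-h\ge h+k$, so the ranks are strictly increasing. Inequality \eqref{eq:target} holds for $j=1$ and $j=k$, because $2\mu_1=a_1/m\ge1/k$ and $2\mu_k=a_k/m\ge1-1/k\ge2/3\ge k/(2k-1)$. For $1<j<k$, we have $m+1-a_{k+1-j}=m-k-h+j\ge h+j$, so $2\mu_j=(h+j)/m$. Now \eqref{eq:target} follows from
\[
(h+j)(k-1+j)\ \ge\ 2hj+j(k+1)\ \ge\ jm .
\]

\noindent{\bf Case 2: $m=k+1$.}
Take $\theta=\frac{k+1}{2k}$ and $a_j=j$, so that $2\mu_j=\min\big\{\frac jk,\frac{(k-1)(j+1)}{k(k+1)}\big\}$. The first term is at least $\frac j{k-1+j}$. For the second,
\[
\frac{(k-1)(j+1)}{k(k+1)}\ \ge\ \frac{j+1}{k+3}\ \ge\ \frac j{k-1+j},
\]
as these two inequalities rearrange to $k\ge3$ and $(j-1)(j-2)+k-3\ge0$.
\end{proof}

\begin{theorem}[\citealp{DKV26}]\label{thm:k-sum-lower}
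For $k\ge2$, every algorithm has approximation ratio at least $3-2/k$ in the sum-variant.
\end{theorem}

\begin{proof}
Take $m=k$ groups of two agents, and assume by symmetry that $\{0,1\}$ is represented by $0$. Given one such group and $k-1$ groups $\{1,1\}$, the algorithm must use all the representatives. This costs $\frac{(k-1)+(2k-1)}{2k}=\frac{3k-2}{2k}$, whereas placing all the facilities at $1$ costs $\frac12$.
\end{proof}

\subsection{Max-variant}
Like \citet{DKV26}, we select $k$ central representatives. The improvement comes from choosing $\theta$ to compensate when the two sides have different numbers of representatives.

\begin{theorem}\label{thm:k-max-upper}
For $k\ge3$, some strategyproof mechanism has approximation ratio at most $2k$ in the max-variant.
\end{theorem}

\begin{proof}
Let $\ell=\lfloor\frac{m-k}2\rfloor+1$ and $r=\lceil\frac{m-k}2\rceil+1$, so that $m=\ell+r+k-2$. Take $a_j=\ell+j-1$ and $\theta=\frac r{\ell+r}$. The mechanism is strategyproof by Theorem~\ref{thm:sp}. Since $a_1=\ell$ and $m+1-a_k=r$, Theorem~\ref{thm:general} bounds its ratio by
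\[
\frac1{\mu_1}=m\Big(\frac1\ell+\frac1r\Big)=2+\frac r\ell+\frac\ell r+(k-2)\Big(\frac1\ell+\frac1r\Big).
\]
If $m=k$, then $\ell=r=1$ and this equals $2k$. Otherwise, $r\ge2$ and $1\le r/\ell\le2$, so it is at most $\frac92+\frac32(k-2)=\frac32(k+1)\le2k$.
\end{proof}

\begin{theorem}[\citealp{DKV26}]\label{thm:k-max-lower}
For $k\ge2$, every algorithm has approximation ratio at least $2k$ in the max-variant.
\end{theorem}

\begin{proof}
In the instance of Theorem~\ref{thm:k-sum-lower}, the output has facilities at both $0$ and $1$, so its social cost is $1$. Placing all the facilities at $1$ costs $\frac1{2k}$.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}
We gave short proofs of the tight bounds for two facilities, and determined the best strategyproof ratios for every $k\ge3$. All the strategyproof upper bounds come from estimating the weight on the light side of a cut, and each lower-bound construction places agents at no more than three points.

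These ratios are worst cases over the number of groups, and it would be interesting to know the exact ratio for each pair $(k,m)$. One may also ask what can be gained by letting different groups use different rules in Phase 1. Finally, \citet{DKV26} ask about randomized mechanisms. Identity \eqref{eq:sum} may help here, as it shows that the expected social cost in the sum-variant depends on the mechanism only through the expected number of facilities on the light side of each cut.

\end{document}
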